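\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}

\title{Lower bounds for the geodesic center beyond simple polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\maketitle

\begin{abstract}
A geodesic center of a region minimizes the largest shortest-path distance to the points of the region, and this distance is the geodesic radius. Ahn et al.\ compute both in linear time for a simple polygon with $n$ vertices. For polygons with holes the best published bound is $O(n^{11}\log n)$. We show that topology does make the problem harder. With two holes, the radius already requires $\Omega(n\log n)$ time in the algebraic computation tree model. With many holes it is as hard as 6SUM, for which the best known exponent is $3$. If a bounded number of bridges is allowed, so that the region is a polyhedral surface of bounded genus, then no exponent below $6$ is possible under the weak hyperclique hypothesis.
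\end{abstract}

\section{Introduction}
Let $P$ be a polygonal domain (a polygon with holes) or a polyhedral surface with boundary in $\mathbb R^3$, and let $n$ be its number of vertices. Write $d(s,t)$ for the length of a shortest path in $P$ from $s$ to $t$, and let $F_P(s)=\max_{t\in P}d(s,t)$. A point minimizing $F_P$ is a \emph{geodesic center}, and the minimum value is the \emph{radius} $\rad(P)$.

Ahn et al.~\cite{ahn} find the center of a simple polygon in $O(n)$ time. How much of this efficiency survives when $P$ is not simply connected? In this paper we prove three lower bounds.
\begin{enumerate}
\item For polygons with two holes, computing the radius requires $\Omega(n\log n)$ time (Theorem~\ref{thm:two}). This bound is unconditional.
\item An $O(n^{3-\varepsilon})$-time algorithm for polygonal domains would solve 6SUM within the same time (Theorem~\ref{thm:sum}).
\item An $O(n^{6-\varepsilon})$-time algorithm for surfaces of every fixed genus would find $k$-cliques in $h$-uniform hypergraphs on $N$ vertices in $O(N^{(1-\varepsilon/12)k})$ time, for \emph{every} $h$ and all large $k$ (Theorem~\ref{thm:main}).
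\end{enumerate}
The last two reductions run on a word RAM. They produce $O(\log n)$-bit integer coordinates and need the radius only up to a constant additive error, so the hardness does not come from comparing sums of square roots. We do not prove matching upper bounds, and the case of one hole remains open.

\subsection{Previous Work}
The algorithm of Ahn et al.\ improved the $O(n\log n)$ bound of Pollack, Sharir and Rote~\cite{psr}. Both rely on the convexity of $F_P$ along geodesics, which fails in the presence of holes. For polygonal domains, Bae, Korman and Okamoto~\cite{bkoc} gave an $O(n^{12+\varepsilon})$-time algorithm, and Wang~\cite{wangc} reduced this to $O(n^{11}\log n)$. Wang~\cite{wang26} recently obtained faster algorithms when the center or its farthest points are restricted to the boundary. On general polygonal surfaces, Gao, Kisfaludi-Bak and Lid\'on~\cite{gkl} compute the related geodesic diameter in polynomial time. We know of no published lower bounds of our kind for the radius. The closest is combinatorial: a polygonal domain can have $\Omega(n^4)$ different shortest path maps~\cite{cm}.

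Several hypotheses of fine-grained complexity were refuted in 2026, so we state what we use. The $k$-SUM hypothesis is false for odd $k$~\cite{odd}, but to our knowledge no $O(n^{3-\varepsilon})$ word RAM algorithm for 6SUM is known. Hypercliques can now be found polynomially faster than by exhaustive search~\cite{alp,fish}, with a saving that depends on the uniformity $h$. The \emph{weak hyperclique hypothesis} says that there is no $\delta>0$ for which $O(N^{(1-\delta)k})$ time suffices for every $h$ and all large $k$. To our knowledge it is open. Its failure would solve Max-$h$-SAT on $v$ variables in $2^{(1-\delta)v}\,\mathrm{poly}(v)$ time with one $\delta$ for all $h$~\cite{lvw}.

We borrow three ideas. Rooms joined by corridors of prescribed lengths appear in the examples of Bae, Korman and Okamoto~\cite{bkod}. Encoding additive problems by parallel lines goes back to Gajentaan and Overmars~\cite{go}; see Fischer~\cite{fisg} for longer patterns. Fournier and Vigneron~\cite{fv} applied Ben-Or's theorem~\cite{benor} to an input that comes with its combinatorial structure, namely a convex polytope.

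\subsection{Outline}
In Section~\ref{sec:tools} we describe networks of rooms and wires, and turn them into polygons and surfaces. Three dead ends confine the center to a small disk. Seen from this disk the exits of the room are far away, so path lengths are quadratic polynomials up to a negligible error.

In Section~\ref{sec:two} we use two holes to force the evaluation of a function with $n$ pieces at $n$ unsorted points. In Section~\ref{sec:sum} we let $O(n)$ wires cross a common room, which creates $n^2$ routes. These measure the distance from a coordinate of $s$ to a sumset $A+B$.

The main step is in Section~\ref{sec:filter}. There a farthest point moves with $s$, and its small oscillation selects an element of a third set. The result is a \emph{filter} with $O(n)$ wires that confines the center to $n^3$ parallel strips, indexed by $A+B+C$. Two filters leave a grid of $n^6$ candidates. In Section~\ref{sec:clique}, filters in a constant number of further directions discard every candidate that does not encode a hyperclique.

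\section{Rooms and Wires}\label{sec:tools}
In this section we set up the parts shared by the three constructions.

\subsection{Networks}
A \emph{network} $X$ consists of \emph{rooms}, which are simple polygons, and \emph{wires}, which are intervals of prescribed lengths. An end of a wire is free, or attached to another wire, or attached to a boundary point of a room, called a \emph{port}. Distances, $F_X$ and $\rad(X)$ refer to shortest paths in $X$.

A \emph{drawing} places the rooms isometrically in the plane and represents the wires by polygonal arcs of the right lengths, with no unintended contacts. It may use \emph{bridges}. A bridge consists of three rectangles in $\mathbb R^3$ (ramp, deck, ramp) that carry parallel wires over other wires.

\begin{lemma}\label{lem:thick}
Consider a drawing of $X$ with $E$ edges, in which incident edges form angles at least $1/Q$ and other edges are at least $1/Q$ apart. Replace the wires by corridors of width $\eta\ll Q^{-2}$. The resulting region $P$ has $O(E)$ vertices, and its genus is at most the number of bridges. Both $|\rad(P)-\rad(X)|$ and $|F_P(s)-F_X(s)|$, for $s\in X$, are $O(EQ\eta)$.
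\end{lemma}
\begin{proof}
Each bridge fits on one handle. We have $X\subseteq P$, and every point of $P$ is within $O(Q\eta)$ of $X$. The corridors consist of $O(E)$ convex quadrilaterals, and a shortest path of $P$ meets each in at most one segment. Moving this segment onto the wire costs $O(Q\eta)$. Hence distances between points of $X$ change by $O(EQ\eta)$.
\end{proof}

\subsection{The hub}
Each construction has a large integer parameter $m$, and $o(\cdot)$ refers to $m\to\infty$. Put
$$R=m^5,\qquad L=m^{30}.$$
There are also lengths $\Lambda\ge c_0L$ and $r\ge2\Lambda$, where $c_0$ is a large constant. We always compare the radius with a value just above $r$.

Let $e$ be a unit vector and $\nu$ a unit normal to it. The \emph{arm} in direction $e$ is the rectangle $\{\xi e+x\nu:-R\le\xi\le L,\ |x|\le R\}$. The \emph{hub} is a room formed by the union of $O(1)$ arms whose directions differ by at least $1/m$. Its ports lie on the far sides of the arms. If $|s|,|p|=O(R)$, then expanding the square root gives
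\begin{equation}\label{eq:taylor}
|s-(Le+p\nu)|=L-\ip es+\frac{(\ip\nu s-p)^2}{2L}+O(R^3/L^2),
\end{equation}
and the error term is $o(1/L)$.

Three of the arms, at angles of $120^\circ$ to each other, carry \emph{anchors}. An anchor is a wire of length $r-L-m$ attached at the point $Le$, whose other end is free. In all our networks, a path outside the hub between two different ports of the hub has length at least $\Lambda$.

\begin{lemma}\label{lem:anchor}
If $s$ is in the hub and $|s|\le m$, then all points of the anchors are within distance $r$ of $s$. If $F_X(s)\le r+1$, then $s$ is in the hub and $|s|\le3m$.
\end{lemma}
\begin{proof}
The first claim is the triangle inequality. Suppose $F_X(s)\le r+1$. The anchor ports $Le_1,Le_2,Le_3$ are at least $\sqrt3L$ apart, so $s$ is not on an anchor. Thus $s$ is within $L+m+1$ of all three ports. Paths this short cannot leave the hub and return at another port. Moreover, if $s$ is outside the hub, all three paths enter it at the same port. Let $s'$ be that port, or $s$ itself if $s$ is in the hub. Then $L-\ip{e_i}{s'}\le L+m+1$ for each $i$, so $|s'|\le2m+2$. No port is this close to the origin, so $s'=s$.
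\end{proof}

\subsection{Channels}
In Sections~\ref{sec:sum}--\ref{sec:clique} we take $\Lambda=c_0L$ and $r=2\Lambda$. The network then has further rooms called \emph{targets}, each with its own coordinates. A \emph{channel} with direction $e$ and normal $\nu$ joins the arm in direction $e$ to a side of a target on the line $\ip et=L$. There are two kinds.

A \emph{mixing channel} is given by $\gamma\in\{1/2,1/4\}$ and finite sets $\mathcal P,\mathcal Q\subset(-R,R)$. It contains a room $[0,L/\gamma]\times[-R,R]$, the \emph{mixer}. For each $p\in\mathcal P$, a wire joins the point $Le+p\nu$ of the hub to the point $(0,p)$ of the mixer. For each $q\in\mathcal Q$, a wire joins $(L/\gamma,q)$ to the point $Le+q\nu$ of the target. Their lengths are
$$\Lambda-L-\frac L{2\gamma}-\frac{p^2}{2L}\qquad\text{and}\qquad\Lambda-L-\frac L{2\gamma}-\frac{q^2}{2L}.$$

A \emph{direct channel} is given by finitely many offsets $\psi\in(-R,R)$, each with a weight $\omega\in[-R^2,R^2]$. For each offset, a wire of length $2\Lambda-2L+(\omega-2\psi^2)/(2L)$ joins the points $Le+\psi\nu$ of the hub and of the target.

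A \emph{route} goes from a point $s$ of the hub through one channel to a point $t$ of a target, and is straight inside each room. It is specified by a pair $(p,q)$ or by an offset $\psi$.

\begin{lemma}\label{lem:routes}
Let $s$ be in the hub with $|s|\le3m$.
\begin{enumerate}
\item[(a)] If $t$ is a point of a target that sees all its ports and $|t|=O(R)$, then $d(s,t)$ is the length of a shortest route. A route with direction $e$ has length
$$r-\ip e{s+t}+\frac V{2L}+o(1/L),$$
where, writing $x=\ip\nu s$ and $y=\ip\nu t$,
$$V=\begin{cases}x^2+y^2-2px-2qy+\gamma(p-q)^2&\text{in a mixing channel,}\\ x^2+y^2-2\psi(x+y)+\omega&\text{in a direct channel.}\end{cases}$$
\item[(b)] If $t$ sees the target ports of a channel, $R\le\ip et\le L$ and $|\ip\nu t|\le2R$, then $d(s,t)<r$.
\item[(c)] All points outside the targets and anchors are within distance $r$ of $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
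Crossing a mixer costs $L/\gamma+\gamma(p-q)^2/(2L)+o(1/L)$. Adding the wire lengths and applying \eqref{eq:taylor} at both ends gives the formula. A path from $s$ to $t$ that traverses any other sequence of wires has length at least $3\Lambda-O(L)$. This proves (a).

Every route reaches its target port after length $r-L+O(m)$, and every point of the hub or of a mixer is within $\Lambda+O(L)$ of $s$. This proves (c). In (b), the last edge of a route has length at most $\sqrt{(L-R)^2+9R^2}=L-R+o(1)$.
\end{proof}

\begin{lemma}\label{lem:draw}
Let $X$ have $O(1)$ targets with $O(1)$ sides and diameter $O(L)$, and $O(1)$ channels with $O(n)$ wires in total. Suppose that ports are at least $1$ apart and $m=n^{O(1)}$. In near-linear time we can construct a surface $P$ and a number $\lambda\ge L^2$ with
$$\rad(P)/\lambda=\rad(X)+o(1/L).$$
The surface has genus $O(1)$, $O(n)$ vertices, and integer coordinates of size $n^{O(1)}$. If there is only one target, then $P$ is a polygonal domain.
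\end{lemma}
\begin{proof}
Place the hub and mirror images of the targets at mutual distances $\Theta(L)$. Draw each channel as a ribbon of parallel wires, of width $2R$, along an arc with $O(1)$ edges and length $O(L)$. Its mixer, if any, occupies a straight part of the ribbon. Since the target is mirrored, $\nu$ points to the same side of the direction of travel at both ends, so each wire keeps its offset.

With one target, the channels have opposite cyclic orders at the hub and at the target, so the ribbons need not cross. Otherwise there are $O(1)$ crossings of ribbons, and we use one bridge for each.

Each wire, including the anchors, now has length $O(L)$, which is too short if $c_0$ is large. Give it a straight stretch of length $L$, and there fold it back and forth $O(c_0)$ times in a lane of width $1/2$. Choosing the length of the folds gives the prescribed total length.

Lemma~\ref{lem:thick} applies with $Q=m^{O(1)}$, and an inverse polynomial $\eta$ makes its error $o(1/L)$. Finally, triangulate and round the vertices to a grid of spacing $1/\lambda$. For a large enough polynomial $\lambda$, this distorts each triangle by a factor $1+O(L^{-3})$. Scale by $\lambda$.
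\end{proof}

\section{Adding two holes}\label{sec:two}
In this section we work with algebraic computation trees using arithmetic operations and square roots. Ben-Or~\cite{benor} proved that deciding membership in a subset of $\mathbb R^n$ with $J$ connected components requires depth $\Omega(\log J-n)$. We associate a network with each $(\mu_1,\dots,\mu_n)\in[0,n]^n$.

Let $m=30n^3$, $\Lambda=c_0nL$ and $r=3\Lambda$. Besides the anchors, the hub has arms in directions $e_0,e_1,e_2$ at angles of $120^\circ$. Write $(\xi,x)$ for $\xi e_0+x\nu$, where $\nu$ is normal to $e_0$, and let
$$c_i=((i+1)L,\ b_i),\qquad b_i=-i(i-1)/2,\qquad 1\le i\le n+1.$$
Extend arm $0$ by the region below the line $x=R$ and above the concave chain $(L,-R),c_1,\dots,c_{n+1}$. Put ports at $u_0=c_{n+1}$, $u_1=Le_1$ and $u_2=Le_2$. Let $\rho_j(s)$ be the distance from $s$ to $u_j$ inside the hub. Join $u_0,u_1,u_2$ to a common junction by wires of lengths $\Lambda,3\Lambda,3\Lambda$. This creates two holes. All points of these wires are within $2\Lambda+O(nL)<r$ of every point of the hub.

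For $j\in\{1,2\}$ and $A,w=O(nL)$, a \emph{pocket} $(j,A,w)$ is a dead-end wire of length $\Lambda-(A+w)/2$. It is attached to the wire of $u_j$ at distance $2\Lambda+(w-A)/2$ from $u_j$. The distance from a point $s$ of the hub to its tip is
$$r+\min\{\rho_j(s)-A,\ \rho_0(s)-w\}.$$
So the pocket imposes the condition ``$\rho_j(s)\le A$ or $\rho_0(s)\le w$''.

Define the polynomials
$$S(j)=\frac{j(j+1)(2j+1)}{12},\qquad \chi(\mu)=\frac{\mu(\mu+3)}2,$$
$$\Gamma(\mu)=\frac{\mu^2(\mu+1)}2+S(n)-S(\mu-1).$$
For $1\le k\le n$ let
$$p_k=(-20n^2k,\ \chi(\mu_k)),\qquad w_k=(n+2)L+20n^2k+\Gamma(\mu_k)/L,$$
and let $w_0=(n+2)L-4m$. We add the pockets $(j,\rho_j(p_k),w_{k-1})$ for $j=1,2$ and $1\le k\le n$, and a last pocket $(1,L-4m,w_n)$. Since $0\le\chi(\mu_k)\le2n^2$, we have $|p_k|\le m$. Also $w_k$ increases and $\rho_1(p_k),\rho_2(p_k)$ decrease with $k$, in steps of at least $n^2$. In particular, the order of the pockets does not depend on the input.

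\begin{lemma}\label{lem:stairs}
We have $\rad(X)\le r$ if and only if $\rho_0(p_k)\le w_k$ for some $k$.
\end{lemma}
\begin{proof}
Suppose $\rho_0(p_k)\le w_k$. Then $p_k$ satisfies the first alternative of the pockets of index at most $k$, and the second alternative of all others. By Lemma~\ref{lem:anchor}, $F_X(p_k)\le r$.

Conversely, let $F_X(s)\le r$. Then $|s|\le3m$, so $\rho_0(s)>w_0$, and the last pocket forces $\rho_0(s)\le w_n$. Choose $k$ with $w_{k-1}<\rho_0(s)\le w_k$. The pockets of index $k$ give $\rho_j(s)\le\rho_j(p_k)$ for $j=1,2$.

In a simple polygon, the distance to a fixed point is convex along segments~\cite{psr}. Hence $\rho_j(s)\ge\rho_j(p_k)-\ip{f_j}{s-p_k}$, where $f_j$ is the initial direction of the shortest path from $p_k$ to $u_j$. As $f_j=e_j+o(1)$, there are positive $\alpha_0,\alpha_1,\alpha_2$ with $\sum\alpha_jf_j=0$. Therefore $\sum\alpha_j\rho_j(s)\ge\sum\alpha_j\rho_j(p_k)$, and so $\rho_0(p_k)\le\rho_0(s)\le w_k$.
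\end{proof}

\begin{lemma}\label{lem:wiggle}
For large $n$, we have $\rho_0(p_k)<w_k$ if $\mu_k\in\mathbb Z+\frac34$, and $\rho_0(p_k)>w_k$ if $\mu_k\in\mathbb Z+\frac14$.
\end{lemma}
\begin{proof}
Write $\mu=\mu_k=i+\varphi$ with $1\le i\le n$ and $\varphi\in\{-\frac14,-\frac34\}$. Then
$$\chi(\mu)-b_i=\mu(i+1)+\varphi(\varphi+1)/2.$$
So the segment $p_kc_i$ has slope $-\mu'/L$ with $|\mu'-\mu|<1/10$, and thus $i-1<\mu'<i$. The edge $c_jc_{j+1}$ has slope $-j/L$. Hence the segment is tangent to the chain, and the shortest path to $u_0$ is $p_k,c_i,\dots,c_{n+1}$. Its length is $(n+2)L+20n^2k+G/L+o(1/L)$, where
$$G=\frac{(\chi(\mu)-b_i)^2}{2(i+1)}+S(n)-S(i-1).$$
Expanding gives
$$\Gamma(\mu)-G=-\frac{\varphi(\varphi+1)(2\varphi+1)}{12}-\frac{\varphi^2(\varphi+1)^2}{8(i+1)}.$$
The first term is $1/128$ for $\varphi=-\frac14$ and $-1/128$ for $\varphi=-\frac34$. The second has absolute value below $1/400$.
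\end{proof}

\begin{theorem}\label{thm:two}
Deciding whether a polygon with two holes and $n$ vertices has radius at most a given value requires algebraic computation trees of depth $\Omega(n\log n)$.
\end{theorem}
\begin{proof}
Fix a plane drawing of the network without its pockets, using folds as in Lemma~\ref{lem:draw}. Let the wires of $u_1$ and $u_2$ bound the outer face, and let them be straight and unobstructed where pockets can be attached. Draw the pockets as perpendicular segments pointing outwards. For a fixed small $\eta$, Lemma~\ref{lem:thick} gives a polygon with two holes and $O(n)$ vertices, computable from $\mu_1,\dots,\mu_n$ in $O(n)$ operations.

There are $n^n$ inputs with all coordinates in $\mathbb Z+\frac14$. By Lemmas~\ref{lem:stairs} and~\ref{lem:wiggle}, there is a $\kappa>0$ such that $\rad(X)\ge r+2\kappa$ for all of them. If some coordinate is in $\mathbb Z+\frac34$, then $\rad(X)\le r$. Choose $\eta$ so that the error in Lemma~\ref{lem:thick} is below $\kappa$ for all inputs.

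The set of inputs with $\rad(P)>r+\kappa$ contains these $n^n$ points and avoids the hyperplanes $\mu_k\in\mathbb Z+\frac34$ that separate them. Ben-Or's theorem now applies.
\end{proof}

The bound extends to finding a center. Indeed, the radius can be read off the shortest path map of a center, which takes linear time to compute when there are two holes~\cite{wangs}.

\section{Encoding sums in the plane}\label{sec:sum}
In 6SUM we are given sets $A_1,B_1,A_2,B_2,A_3,B_3$ of $n$ integers of size $n^{O(1)}$. The question is whether one element can be chosen from each set so that the sum is zero. Choose $m\ge n$ so that all input numbers lie in $[-m/4,m/4]$.

Let $e_1,e_2,e_3$ be unit vectors at angles of $120^\circ$, and let $\nu_i$ be $e_i$ rotated by $90^\circ$. There is one target. It consists of the triangle $\{t:\ip{e_i}t\le R,\ i=1,2,3\}$ with a rectangle erected on each side, extending to the line $\ip{e_i}t=L$. For each $i$ we use a mixing channel with direction $e_i$, normal $\nu_i$, and
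$$\gamma=1/2,\qquad\mathcal P=2A_i,\qquad\mathcal Q=-2B_i.$$

\begin{lemma}\label{lem:tripod}
Let $|s|\le3m$, $x_i=\ip{\nu_i}s$ and $\Delta_i=\dist(x_i,A_i+B_i)$. The largest distance from $s$ to a point of the target is
$$r+\frac{\Delta_1^2+\Delta_2^2+\Delta_3^2}{3L}+o(1/L).$$
\end{lemma}
\begin{proof}
Points of the rectangles are closer than $r$, by Lemma~\ref{lem:routes}(b). Let $t$ be in the triangle, so that it sees all ports. Put $\tau=s+t$ and $\delta_i=\ip{\nu_i}\tau$. The route $(2a,-2b)$ of channel $i$ has
$$V=2(x_i-a-b)^2+\delta_i(\delta_i-2x_i+4b).$$
The least value of $V$ in this channel is therefore $2\Delta_i^2+O(R|\tau|)$.

Let $H$ be the mean of the $\Delta_i^2$. Since $\sum e_i=0$, there is a vector $\tau_0$ with $\ip{e_i}{\tau_0}=(\Delta_i^2-H)/L$ for all $i$, and $|\tau_0|=O(m^2/L)$. Lemma~\ref{lem:routes}(a) gives
$$d(s,t)=r+\frac HL-\max_i\ip{e_i}{\tau-\tau_0}+O\!\left(\frac{R|\tau-\tau_0|}L\right)+o(1/L).$$
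The maximum is at least $|\tau-\tau_0|/2$. Hence $d(s,t)\le r+H/L+o(1/L)$, with equality at $\tau=\tau_0$.
\end{proof}

\begin{theorem}\label{thm:sum}
Let $0<\varepsilon\le1$. Suppose that the radius of a polygonal domain with $n$ vertices and integer coordinates of size $n^{O(1)}$ can be approximated within additive error $1$ in $O(n^{3-\varepsilon})$ time. Then 6SUM can be solved in $O(n^{3-\varepsilon})$ time.
\end{theorem}
\begin{proof}
The triples $(x_1,x_2,x_3)$ that arise from points $s$ of the plane are exactly those with sum zero. A solution of the instance thus gives a point with $|s|\le m$ and all $\Delta_i=0$. By Lemmas~\ref{lem:anchor}, \ref{lem:routes}(c) and~\ref{lem:tripod}, $\rad(X)\le r+o(1/L)$.

If there is no solution, then $\sum\Delta_i\ge1$ and hence $\sum\Delta_i^2\ge1/3$ for every $s$. By Lemmas~\ref{lem:anchor} and~\ref{lem:tripod}, $\rad(X)\ge r+(1/9-o(1))/L$. In the polygonal domain of Lemma~\ref{lem:draw}, the two cases are separated by a gap of $\Omega(L)$.
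\end{proof}

\section{Building filters}\label{sec:filter}
In this section we test a single coordinate of $s$ against a sum of three sets. Let $A,B,C\subset[0,m]$ be finite and nonempty, and let $1\le\beta\le m$. Assume that
\begin{equation}\label{eq:sep}
\max C\le\beta/10,\qquad\text{distinct elements of $A+B$ differ by at least $5\beta$.}
\end{equation}
Put $\Phi=m^4$, and let $e,\nu$ be orthonormal. The \emph{filter} for $A+B+C$ with normal $\nu$ has three parts.
\begin{itemize}
\item Its target is the trapezoid with corners $Le\pm1.1\Phi\nu$ and $-Le\pm0.2\Phi\nu$.
\item A mixing channel has direction $e$, normal $\nu$, $\gamma=1/4$, and
$$\mathcal P=\{\sigma\Phi+4(a+\sigma\beta)\},\qquad\mathcal Q=\{\sigma\Phi-4b\},$$
where $a\in A$, $b\in B$ and $\sigma=\pm1$.
\item A direct channel has direction $-e$ and normal $\nu$. For each $c\in C$ it has the offset $\psi=-c\Phi/\beta$ with weight $\omega=4c^2-4\beta^2$.
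\end{itemize}
The filter has $O(|A|+|B|+|C|)$ wires. Intuitively, the two signs $\sigma$ give parabolas centered at $a+b+\beta$ and $a+b-\beta$. The farthest point averages them with weights determined by $c$, and the average is centered at $a+b+c$.

\begin{lemma}\label{lem:filter}
Let $|s|\le3m$, $x=\ip\nu s$ and $\Delta=\dist(x,A+B+C)$. The largest distance from $s$ to a point of the target lies between
$$r+\frac{\min\{\Delta^2,1\}-o(1)}L\qquad\text{and}\qquad r+\frac{\Delta^2+o(1)}L.$$
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:routes}(b), we need only consider points $t$ with $|\ip et|\le R$. Put $\zeta=\ip e{s+t}$ and $\delta=\ip\nu{s+t}$. The shape of the trapezoid gives $|\delta|\le0.7\Phi$.

Up to $o(1/L)$, a mixing route has length $r-\zeta+V_1/(2L)$ and a direct route has length $r+\zeta+V_2/(2L)$, where $V_1,V_2$ do not depend on $\zeta$. Consequently,
\begin{equation}\label{eq:avg}
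d(s,t)\le r+\frac{\min(V_1+V_2)}{4L}+o(1/L),
\end{equation}
where the minimum is over all pairs of routes. For each $|\delta|\le1$, equality holds at some $t$ in the target: choose $\zeta=(\min V_1-\min V_2)/(4L)=o(1)$.

Substituting $y=\delta-x$ in Lemma~\ref{lem:routes}(a) gives
\begin{equation}\label{eq:sum}
V_1+V_2=\Big(2x-\frac{p-q}2\Big)^2-2\delta(q+\psi+2x-\delta)+\omega.
\end{equation}
Suppose that $p$ and $q$ use the same sign $\sigma$. With $z=x-a-b$ and $\theta=c/\beta\in[0,0.1]$, the right side is
\begin{align}
g_\sigma(\delta)&=4(z-\sigma\beta)^2-4\beta^2(1-\theta^2)-2\Phi\delta(\sigma-\theta)+2\delta(\delta+4b-2x)\label{eq:g1}\\
&=4(z-c)^2-(\sigma-\theta)(8\beta z+2\Phi\delta)+2\delta(\delta+4b-2x).\label{eq:g2}
\end{align}
The last term is $o(1)$ whenever $\delta=O(m^{-2})$.

\emph{Upper bound.} Choose $a,b,c$ with $|z-c|=\Delta$, and let $\delta_0=-4\beta z/\Phi=O(m^{-2})$. By \eqref{eq:g2}, $g_\sigma(\delta_0)=4\Delta^2+o(1)$ for both signs. Also
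$$g_\sigma(0.7\sigma\Phi)\le(-1.26+0.98)\Phi^2+O(m\Phi)<0.$$
Both functions are convex in $\delta$. Using $g_{+1}$ on $[\delta_0,0.7\Phi]$ and $g_{-1}$ on $[-0.7\Phi,\delta_0]$, the minimum in \eqref{eq:avg} is always at most $4\Delta^2+o(1)$.

\emph{Lower bound.} For each sign, let $z_\sigma$ be a value of $x-a-b$ closest to $\sigma\beta$, and let $H_\sigma=4(z_\sigma-\sigma\beta)^2$. Take $\delta=(H_{+1}-H_{-1})/(4\Phi)=O(m^{-2})$, and choose $t$ with equality in \eqref{eq:avg}.

If $p$ and $q$ use different signs, then $|p-q|=2\Phi+O(m)$, and \eqref{eq:sum} is at least $\Phi^2/2$. If they use the same sign, then by \eqref{eq:g1} it is at least
$$\frac{1+\theta}2H_{+1}+\frac{1-\theta}2H_{-1}-4\beta^2(1-\theta^2)-o(1).$$
Two cases arise.

\textbf{Case 1.} If $z_{+1}=z_{-1}=z$, this expression equals $4(z-c)^2-o(1)\ge4\Delta^2-o(1)$.

\textbf{Case 2.} Otherwise $z_{+1}-\beta$ and $z_{-1}+\beta$ differ by at least $3\beta$, by \eqref{eq:sep}. For $0\le\alpha\le1$ we have $\alpha u^2+(1-\alpha)v^2\ge\alpha(1-\alpha)(u-v)^2$. Hence the expression is at least $(9-4)\beta^2(1-\theta^2)-o(1)\ge4$.
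\end{proof}

Before turning to hardness, we note an unconditional obstacle to any algorithm that enumerates all local minima.

\begin{corollary}
The function $F_P$ can have $\Omega(n^4)$ local minima in a polygonal domain, and $\Omega(n^6)$ local minima on a surface of constant genus.
\end{corollary}
\begin{proof}
Let $m$ be a large polynomial in $n$ and $I=\{0,\dots,n-1\}$. In Section~\ref{sec:sum} take $A_i=10I$ and $B_i=10n\{-n,\dots,n\}$. For the second claim use two filters with orthogonal normals, each with $C=10I$, $B=500nI$, $A=500n^2I$ and $\beta=100n$.

In the first case there are $\Omega(n^4)$ points at which all $\Delta_i$ vanish. In the second there are $n^6$ points at which both filters have $\Delta=0$. At these points $F_X\le r+o(1/L)$. The disks of radius $2$ around them are disjoint, and $F_X\ge r+(1-o(1))/L$ on their boundaries. By Lemma~\ref{lem:thick}, each disk contains a local minimum of $F_P$ when $\eta$ is small.
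\end{proof}

\section{Finding hypercliques with filters}\label{sec:clique}
We are given an $h$-uniform hypergraph with $k$ parts, each identified with $\{0,\dots,N-1\}$. We must choose one vertex in each part so that every $h$ of the chosen vertices form an edge. The general problem reduces to this one by taking $k$ copies of the vertex set. Here $h$ and $k$ are constants.

We will store the chosen vertices as digits of six numbers. Adding shifted copies of these numbers mixes the digits. We show that if a small fraction of the digits is left unused, then any $h$ digits can be read off one of a few such sums.

\subsection{Isolating digits}
Fix $0<\alpha\le1/16$, and let $D=\lceil k/(6(1-2\alpha))\rceil$ and $T=\lfloor\alpha D\rfloor$. A \emph{cell} is a pair $(j,i)$ with \emph{row} $0\le j\le5$ and $0\le i<D$. Under a \emph{shift} $u\in\{1,\dots,T\}$, its \emph{position} is $i+ju$. Given a set $E$ of cells, the shift \emph{isolates} $I\subseteq E$ if no cell of $I$ shares its position with another cell of $E$.

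\begin{lemma}\label{lem:isolate}
If $k$ is large enough in terms of $h$ and $\alpha$, there is a set $E$ of $k$ cells in which every subset of size $h$ is isolated by some shift.
\end{lemma}
\begin{proof}
Delete each cell independently with probability $\alpha$. Fix a set $I$ of $h$ cells. Let $J_u$ be the set of cells that share their position under $u$ with a different cell belonging to $I$. Then $|J_u|\le5h$.

Two cells in the same row never share a position, and two cells in different rows do so for at most one shift. So each cell lies in at most $h$ of the sets $J_u$. We can therefore greedily select at least $T/(5h^2+1)$ shifts whose sets $J_u$ are pairwise disjoint. The probability that none of these sets is deleted entirely is at most $\exp(-\alpha^{5h}T/(5h^2+1))$.

There are at most $(6D)^h$ sets $I$. Thus, with probability tending to $1$ as $k$ grows, every $I$ has an entirely deleted $J_u$, and at least $6(1-2\alpha)D\ge k$ cells survive. Let $E$ consist of $k$ survivors.
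\end{proof}

\subsection{Choosing the filters}
Assign the $k$ parts to the cells of $E$, and put
$$Z=6N,\qquad W=Z^{D+5T},\qquad M=100W.$$
Let $\mathcal V_j$ be the set of integers in $[0,Z^D)$ whose $i$th digit in base $Z$ is less than $N$ if $(j,i)\in E$, and zero otherwise. Choices of $k$ vertices correspond bijectively to tuples $(v_0,\dots,v_5)\in\mathcal V_0\times\dots\times\mathcal V_5$. For each shift $u$, the sum
$$\ell_u=\sum_{j=0}^5Z^{ju}v_j<W$$
has no carries. Hence the vertices stored in an isolated set of cells appear unchanged as digits of $\ell_u$.

Let $C_u$ be the set of integers in $[0,W)$ with the following property: for every set of $h$ cells isolated by $u$, the digits at their positions form an edge. By Lemma~\ref{lem:isolate}, a tuple is a hyperclique exactly when $\ell_u\in C_u$ for all $u$. We may assume that no $C_u$ is empty.

Encode a tuple by the point $(x,y)$, where
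$$x=v_0+Mv_2+M^2v_4,\qquad y=v_1+Mv_3+M^2v_5.$$
So an integer point encodes a tuple exactly when
\begin{equation}\label{eq:rows}
x\in M^2\mathcal V_4+M\mathcal V_2+\mathcal V_0,\qquad y\in M^2\mathcal V_5+M\mathcal V_3+\mathcal V_1.
\end{equation}
For each shift $u$, let $A_u=(M^2-Z^{4u})\{0,\dots,W-1\}$ and $B_u=(M-Z^{2u})\{0,\dots,W-1\}$.

\begin{lemma}\label{lem:encode}
If $(x,y)$ encodes a tuple, then $\ell_u\in C_u$ if and only if
\begin{equation}\label{eq:shift}
x+Z^uy\in A_u+B_u+C_u.
\end{equation}
\end{lemma}
\begin{proof}
Let $w_i=v_{2i}+Z^uv_{2i+1}<W$. Then $\ell_u=w_0+Z^{2u}w_1+Z^{4u}w_2$, and
$$x+Z^uy=w_0+Mw_1+M^2w_2=(M^2-Z^{4u})w_2+(M-Z^{2u})w_1+\ell_u.$$
This proves one direction. For the other, all elements of $A_u+B_u$ are multiples of $M-Z^{2u}>W$. So \eqref{eq:shift} makes $\ell_u$ congruent to an element of $C_u$ modulo this number, and hence equal to it.
\end{proof}

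Each of the $T+2$ conditions in \eqref{eq:rows} and \eqref{eq:shift} has the form $\ip f{(x,y)}\in A+B+C$, where $f$ is $(1,0)$, $(0,1)$ or $(1,Z^u)$. In each, $\max C<W$, and distinct elements of $A+B$ differ by at least $50W$.

Put $K=10W$ and $m=2KM^3$. For each condition, attach to the hub a filter with normal $f/|f|$. Its sets are $A,B,C$ scaled by $K/|f|$, and its parameter is $\beta=10WK/|f|$. Then \eqref{eq:sep} holds, the ports are at least $1$ apart, and the arm directions differ by at least $1/m$. The resulting network $X$ has $\Theta(W)$ wires.

\begin{lemma}\label{lem:gap}
If there is a hyperclique, then $\rad(X)\le r+o(1/L)$. Otherwise $\rad(X)>r+1/(2L)$.
\end{lemma}
\begin{proof}
Let $(x,y)$ encode a hyperclique, and let $s=K(x,y)$. Then $|s|\le m$ and every filter has $\Delta=0$. The first claim follows from Lemmas~\ref{lem:anchor}, \ref{lem:routes}(c) and~\ref{lem:filter}.

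Now suppose $F_X(s)\le r+1/(2L)$. By Lemma~\ref{lem:anchor}, $s$ is in the hub and $|s|\le3m$. By Lemma~\ref{lem:filter}, every filter has $\Delta<1$. The two filters for \eqref{eq:rows} show that each coordinate of $s/K$ is within $1/K$ of that of a point $(x,y)$ encoding a tuple.

For each shift $u$, the distance from the integer $x+Z^uy$ to the integer set $A_u+B_u+C_u$ is then at most $2(1+Z^u)/K<1$. So \eqref{eq:shift} holds for all $u$, and the tuple is a hyperclique by Lemma~\ref{lem:encode}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $0<\varepsilon\le1$. Suppose that, for every fixed $g$, the radius of a polyhedral surface with boundary, of genus at most $g$, with $n$ vertices and integer coordinates of size $n^{O(1)}$, can be approximated within additive error $1$ in $O(n^{6-\varepsilon})$ time. Then for every $h$ and all large enough $k$, a $k$-clique in an $h$-uniform hypergraph on $N$ vertices can be detected in $O(N^{(1-\varepsilon/12)k})$ time. In particular, the weak hyperclique hypothesis fails.
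\end{theorem}
\begin{proof}
Take $\alpha=\varepsilon/200$. The set $E$ depends only on $h$, $k$ and $\alpha$. After reading the hypergraph in $O(N^h)$ time, we build $X$ in time near-linear in $W$. Lemma~\ref{lem:draw} turns it into a surface with $n=O(W)$ vertices, whose genus is bounded in terms of $T$. By Lemma~\ref{lem:gap}, an approximation of its radius decides the instance.

Finally, $W=O(N^{D+5T})$ and $D+5T\le(1+8\alpha)k/6+2$. Hence $n^{6-\varepsilon}=O(N^\kappa)$, where
$$\kappa=(1-\varepsilon/6+\varepsilon/25)k+12.$$
For large $k$, both $\kappa$ and $h$ are at most $(1-\varepsilon/12)k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ahn} H.-K. Ahn, L. Barba, P. Bose, J.-L. De Carufel, M. Korman, E. Oh. A linear-time algorithm for the geodesic center of a simple polygon. \emph{Discrete Comput. Geom.} 56, 2016. arXiv:1501.00561.
\bibitem{alp} J. Alman, B. Li, N. Pant, K. Pratt, R. Williams. Finding hypercliques faster than brute force. arXiv:2611.05082.
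\bibitem{bkod} S. W. Bae, M. Korman, Y. Okamoto. The geodesic diameter of polygonal domains. arXiv:1001.0695.
\bibitem{bkoc} S. W. Bae, M. Korman, Y. Okamoto. Computing the geodesic centers of a polygonal domain. arXiv:1509.07214.
\bibitem{benor} M. Ben-Or. Lower bounds for algebraic computation trees. \emph{STOC}, 1983.
\bibitem{odd} T. M. Chan, R. Itakura, Z. Ma, Y. Yu. 3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized. arXiv:2610.42012.
\bibitem{cm} Y.-J. Chiang, J. S. B. Mitchell. Two-point Euclidean shortest path queries in the plane. \emph{SODA}, 1999.
\bibitem{fisg} N. Fischer. Beyond 3SUM-hardness for geometric problems. arXiv:2610.32162.
\bibitem{fish} N. Fischer. The hyperclique hypothesis is false. arXiv:2611.03880.
\bibitem{fv} H. Fournier, A. Vigneron. A tight lower bound for computing the diameter of a 3D convex polytope. \emph{Algorithmica} 49, 2007.
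\bibitem{go} A. Gajentaan, M. H. Overmars. On a class of $O(n^2)$ problems in computational geometry. \emph{Comput. Geom.} 5, 1995.
\bibitem{gkl} Y. Gao, S. Kisfaludi-Bak, R. Lid\'on. Computing the geodesic diameter of portalgons. arXiv:2612.09844.
\bibitem{lvw} A. Lincoln, V. Vassilevska Williams, R. Williams. Tight hardness for shortest cycles and paths in sparse graphs. \emph{SODA}, 2018.
\bibitem{psr} R. Pollack, M. Sharir, G. Rote. Computing the geodesic center of a simple polygon. \emph{Discrete Comput. Geom.} 4, 1989.
\bibitem{wangc} H. Wang. On the geodesic centers of polygonal domains. arXiv:1607.05824.
\bibitem{wangs} H. Wang. A new algorithm for Euclidean shortest paths in the plane. arXiv:2102.12589.
\bibitem{wang26} H. Wang. Shortest path map equivalence decompositions and applications. arXiv:2607.03416.
\end{thebibliography}

\end{document}
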